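# A short proof of the rigidity of hyperbolic 3-manifolds with particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moroianu and Schlenker proved that a convex co-compact hyperbolic cone 3-manifold with cone angles less than $\pi$ is infinitesimally rigid relative to its cone angles and its marked conformal boundary, and that these data are local coordinates on its deformation space. We give a short proof of both statements, allowing vertices and closed singular curves. It uses no spectral theory on singular spaces. The edges are handled by Wirtinger's inequality on a circle, and the vertices by one radial test function.

## 1. Introduction

### Setting

Throughout, $M$ is a complete, connected, oriented hyperbolic cone 3-manifold with cone angles in $(0,\pi)$. Its singular set is $\Sigma$, its regular part is $X=M\setminus\Sigma$, and its holonomy is $\rho:\pi_1X\to G=PSL_2(\mathbb C)$.

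Let $\mathbb C_\theta$ be the Euclidean cone of angle $\theta$, with flat coordinate $w$, and put
$$V_\theta=\mathbb C_\theta\times(0,\infty),\qquad g=\frac{|dw|^2+dh^2}{h^2}.$$
Thus $V_{2\pi}=\mathbb H^3$. Each point of $M$ is the centre of a *model ball* of one of three kinds [W1, §2]:

- a ball in $\mathbb H^3$;
- a ball centred on the axis of $V_\theta$, at a point of an *edge*;
- a ball about the apex of the double of a trihedral cone with acute dihedral angles $\theta_1/2,\theta_2/2,\theta_3/2$, at a *vertex*.

Edges may be segments, rays, lines or circles.

Following [MS], a noncompact $M$ is *convex co-compact* if it has a nonempty compact subset $C$ that is *convex*: every geodesic segment with endpoints in $C$ lies in $C$. Proposition 8 shows that this is equivalent to having a *conformal compactification*. This means that $M$ is the interior of a compact manifold $\overline M$ with boundary $S$, and that near each point of $S$ the manifold $\overline M$ is modelled on a neighbourhood of $(0,0)$ in $\mathbb C_\theta\times[0,\infty)$, where $\theta$ is $2\pi$ or a cone angle.

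Let $P\subset S$ be the finite set of endpoints of edges. The surface $S\setminus P$ has a complex projective structure, and the coordinates $z=w^{2\pi/\theta}$ at $P$ make $S$ a Riemann surface. This defines a point $c$ of the Teichmüller space $\mathcal T$ of $(S,P)$.

As in [MS], deformations are measured by their holonomy. Let $R=\mathrm{Hom}(\pi_1X,G)$, and let $E$ be the flat bundle of germs of Killing fields on $X$. Infinitesimal deformations modulo trivial ones form the group $H^1(X;E)=Z^1/B^1$. Here $Z^1$ is the Zariski tangent space of $R$ at $\rho$, and $B^1$ is the tangent space of the conjugacy class.

Let $m_1,\dots,m_n$ be meridians of the edges. The equations $\mathrm{tr}^2\rho'(m_e)=4\cos^2(\theta_e/2)$ extend the cone angles to a holomorphic map $\theta$ from a neighbourhood of $\rho$ in $R$ to $\mathbb C^n$. Put $R_{\rm cone}=\theta^{-1}(\mathbb R^n)$, the set where all meridians are rotations.

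**Theorem 1** (Moroianu–Schlenker). *Let $M$ be convex co-compact.*

*(A) An infinitesimal deformation that changes neither the cone angles nor the marked conformal structure at infinity is trivial.*

*(B) The points of $R_{\rm cone}$ near $\rho$ are the holonomies of the nearby convex co-compact cone structures, and $(c,\theta)$ maps a neighbourhood of $[\rho]$ in $R_{\rm cone}/G$ diffeomorphically onto an open subset of $\mathcal T\times(0,\pi)^n$.*

### Previous work

Hodgson and Kerckhoff [HK] proved local rigidity for closed cone-manifolds singular along a link. Bromberg [B] allowed geometrically finite ends disjoint from the link. Weiss [W1] treated closed cone-manifolds with vertices and angles at most $\pi$. This was extended to angles less than $2\pi$ in [MaMo] and [W2], using finer singular analysis. In all these papers the singular set is compact.

Lecuire and Schlenker [LS] used Theorem 1 to prove a global version for quasi-Fuchsian manifolds. Winter [Wi] recently gave a short proof of the related infinitesimal Stoker theorem for Euclidean polytopes, which does not treat cone-manifolds. The only proof of Theorem 1 that I know is the one in [MS].

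### What is new

The proof is new, and it is simpler in three places.

1. The proof in [MS] needs essential self-adjointness of the twisted Hodge–Dirac operator, which rests on the spectral analysis of iterated cones and their links in [W1, §§4–5]. We use the Bochner formula in first-order form. This requires only a weak weighted bound on the energy near $\Sigma$, which follows from two explicit variations (§2).
2. One partition-of-unity formula on an arbitrary collar replaces the normalization of the deformation by isotopies, singular convex cores and smoothed convex foliations (§3).
3. Counting generators and relations gives smoothness of $R$ and surjectivity together. We need neither twisted Poincaré duality nor a separate smoothness theorem (§4).

Several ingredients are borrowed. Identity (2) is the Matsushima–Murakami formula [MM] in divergence form; compare [HK, Proposition 1.3]. Treating edges before vertices follows [W2]. The osculating Killing fields of §3 come from [B] and are also used in [MS]. The dimension bound in §4 is a variant of Thurston's [T, Chapter 5]. Section 5 proves the geometric facts needed to state the theorem, using the continuation scheme of the appendix of [MS]. No result of [MS], and no rigidity theorem, is assumed.

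Besides interior elliptic regularity and Riemann–Roch, we use three standard facts.

- **Ehresmann–Thurston** [CEG, §I.1.7]. For a geometric structure on a thickening of a compact manifold, every representation near the holonomy is the holonomy of a nearby structure. This structure is unique up to small isotopy and thickening, and can be chosen smoothly in smooth families.
- **Kodaira–Spencer** [ACG, Chapters XI, XV]. The tangent space $T_c\mathcal T$ is $H^1(S,\Theta)$, where $\Theta$ is the sheaf of holomorphic vector fields vanishing on $P$. A smooth family of marked Riemann surfaces gives a smooth map to $\mathcal T$. Its derivative is the class obtained by differentiating the transition maps.
- **Properness** [JM, §1]. The group $G$ acts properly by conjugation on the set of irreducible representations.

## 2. The vanishing theorem

This section uses completeness and the bound on the angles, but not convex co-compactness.

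As a real flat bundle, $E$ is $TX\otimes\mathbb C$ with the connection $D_V=\nabla_V+iV\times$; see [HK]. Let $\langle\cdot,\cdot\rangle$ be the real part of its Hermitian metric. In a positive orthonormal frame, write
$$D_j=\nabla_j+T_j,\qquad T_j=i\,e_j\times .$$
The tensor $T$ is parallel, each $T_j$ is symmetric of norm $1$, and $\sum_j T_j^2=2$.

**Theorem 2.** *Let $\omega$ be an $E$-valued 1-form in $L^2(X)$. Suppose that every point of $M$ has a neighbourhood on whose regular part $\omega=Du$ with $u\in L^2$. Then $\omega=Ds$ for some $s\in L^2(X)$.*

Write $r$ for the distance to $\Sigma$ and $t$ for the distance to the vertices. Call a function $F\ge0$ *tame* if $F$ is integrable on $X$, $F/r$ is integrable near each edge point, and $F/t$ is integrable near each vertex.

**Lemma 3.** *Let $Y$ be a vector field in $W^{1,1}_{\rm loc}(X)$ with $|Y|$ tame. If $\operatorname{div}Y$ is integrable or nonnegative, then $\int_X\operatorname{div}Y=0$.*

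*Proof.* Let $\sigma$ be $0$ on $[0,1]$, linear on $[1,2]$, and $1$ on $[2,\infty)$. Fix $x_0\in M$ and put
$$\chi_1=\sigma(r/\epsilon_1),\qquad \chi_2=\sigma(t/\epsilon_2),\qquad \chi_3=1-\sigma(\epsilon_3\,d(x_0,\cdot)).$$
Their product has compact support in $X$, so
$$\Big|\int\chi_1\chi_2\chi_3\operatorname{div}Y\Big|\le 2\int_{r<2\epsilon_1}\chi_2\chi_3\frac{|Y|}{r}+2\int_{t<2\epsilon_2}\chi_3\frac{|Y|}{t}+\epsilon_3\int|Y|.$$
Let $\epsilon_1$, $\epsilon_2$, $\epsilon_3$ tend to $0$, in that order. ∎

### Proof of Theorem 2

**Step 1: minimize the energy.** Let $W$ be the Hilbert space of sections $s$ with $s,Ds\in L^2(X)$. If $s\in W$, then $|s|^2\in W^{1,1}(X)$, and this implies that $|s|^2$ is tame. To see this, cut off and apply along radial segments the inequality
$$\int_0^bF(x)\,x^{m-1}dx\le\frac1m\int_0^b|F'(x)|\,x^m dx\qquad(F(b)=0),$$
with $m=1$ at edges and $m=2$ at vertices.

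Now
$$|Ds|^2=|\nabla s|^2+2|s|^2+\operatorname{div}\sum_j\langle T_js,s\rangle e_j .$$
Lemma 3 gives $\|Ds\|^2\ge2\|s\|^2$, so $DW$ is closed in $L^2$. Subtracting from $\omega$ its projection to $DW$ preserves the hypotheses. We may therefore assume that
$$\int\langle\omega,Ds\rangle=0\quad\text{for all }s\in W,\tag{1}$$
and we must prove $\omega=0$. The form $\omega$ is closed and coclosed, hence smooth on $X$. Its local primitives are then smooth on $X$ too.

**Step 2: a divergence identity.** Compute in a frame that is parallel at the given point. Put
$$\omega_j=\omega(e_j),\qquad \beta=\sum_jT_j\omega_j,\qquad \gamma_{jk}=T_j\omega_k-T_k\omega_j .$$
That $\omega$ is closed and coclosed means
$$\nabla_j\omega_k-\nabla_k\omega_j=-\gamma_{jk},\qquad \sum_j\nabla_j\omega_j=\beta .$$
Define a vector field $Q$ by $Q_j=\langle\omega_j,\beta\rangle-\frac12\sum_k\langle\omega_k,T_j\omega_k\rangle$. Then
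$$\operatorname{div}Q=|\beta|^2-\sum_{j,k}\langle\gamma_{jk},\nabla_j\omega_k\rangle=|\beta|^2+\sum_{j<k}|\gamma_{jk}|^2 .$$
Write $\omega_j=\sum_kA_{jk}e_k$. The vectors $\gamma_{23},\gamma_{31},\gamma_{12}$ are the columns of $i((\operatorname{tr}A)I-A)$, a matrix of squared norm $|A|^2+|\operatorname{tr}A|^2$. Hence
$$\operatorname{div}Q=|\beta|^2+|\operatorname{tr}A|^2+|\omega|^2 .\tag{2}$$
Since $|Q|\le\text{const}\cdot|\omega|^2$, Lemma 3 gives $\omega=0$ once we know that $|\omega|^2$ is tame.

**Step 3: edges.** On a small model ball at an edge point, write
$$g=dr^2+\sinh^2r\,d\varphi^2+\cosh^2r\,d\ell^2,\qquad \varphi\in\mathbb R/\theta\mathbb Z,$$
and put $\mu=2\pi/\theta>2$. In the orthonormal frame $(e_r,e_\varphi,e_\ell)$, the coefficients of $D$ depend only on $r$. Write $\omega=Du$ and $u=u_0+u_1$, where $u_0$ is obtained by averaging the components of $u$ over $\varphi$.

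*The averaged part is bounded.* The form $\omega_0=Du_0$ is closed, coclosed and in $L^2$. Its components do not depend on $\varphi$, so the same components define a form with these three properties on a ball in $V_{2\pi}=\mathbb H^3$ minus its axis.

There the two equations hold across the axis in the sense of distributions. Indeed, multiply a test form by $\sigma(r/\epsilon)$. The gradient of this cutoff is bounded in $L^2$, so the error is $O(\|\omega_0\|_{L^2(r<2\epsilon)})$, which tends to $0$. By elliptic regularity $\omega_0$ is smooth on the ball in $\mathbb H^3$. Thus $|\omega_0|$ is locally bounded, and $|\omega_0|^2/r$ is locally integrable.

*The remaining part.* On components,
$$D_{\partial_\varphi}=\partial_\varphi+(\cosh r\,e_\ell+i\sinh r\,e_\varphi)\times,$$
and the last term has norm at most $e^r$. Since $u_1$ has mean zero, Wirtinger's inequality $\|\partial_\varphi u_1\|\ge\mu\|u_1\|$ holds on each circle about the axis. So on each such circle
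$$\|u_1/r\|\le\frac{\sinh r}{r(\mu-e^r)}\,\|Du_1\|\le q\,\|Du_1\|.\tag{3}$$
Here we can take $q<1$ if the ball is small, because $\mu>2$.

Let $\eta\geq0$ be a rotation-invariant Lipschitz cutoff in the ball, equal to $1$ near the centre. Put $\psi=\eta\,(r+\epsilon)^{-1/2}$. Then $2|d\psi|\le(\psi+K)/r$, with $K$ independent of $\epsilon$.

Apply (1) to $s=\psi^2u_1$. The form $Ds$ has mean zero on circles, so it is orthogonal to $\omega_0$. Hence $\int\langle Du_1,D(\psi^2u_1)\rangle=0$. Cauchy–Schwarz and (3) give
$$\|\psi Du_1\|\le 2\big\||d\psi|\,u_1\big\|\le q\,\|\psi Du_1\|+K\|Du_1\| .$$
So $\|\psi Du_1\|$ stays bounded as $\epsilon\to0$. Thus $|Du_1|^2/r$ is integrable near the point, and so is $|\omega|^2/r$.

**Step 4: vertices.** On a model ball at a vertex, write $\omega=Du$. The volume form is $\sinh^2t\,dt\,dA$, where $dA$ is the area form of the link $L$. Choose a small $b$ with $\int_L|u(b,\cdot)|^2dA<\infty$. Since $\|T_j\|=1$,
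$$2e^{2t}\langle D_{\partial_t}u,u\rangle\le\partial_t\big(e^{2t}|u|^2\big).$$
Let $\psi(t)$ be the continuous function that vanishes for $t\ge b$, is constant for $t\le\epsilon$, and satisfies $\psi'=-2e^{2t}/\sinh^2t$ in between. Applying (1) to $s=\psi u$ gives
$$\int\psi|\omega|^2=\int_L\int_\epsilon^b2e^{2t}\langle D_{\partial_t}u,u\rangle\,dt\,dA\le e^{2b}\int_L|u(b,\cdot)|^2dA .$$
As $\epsilon\to0$, $\psi$ increases to a function asymptotic to $2/t$ at the vertex. Hence $|\omega|^2/t$ is integrable there.

Therefore $|\omega|^2$ is tame, and $\omega=0$. ∎

## 3. Infinitesimal rigidity

In this section and the next, $M$ is convex co-compact.

**Lemma 4.** *Let $\Gamma$ be the fundamental group of the regular part of a model ball at a singular point.*

*(i) A cocycle on $\Gamma$ that does not change the angles is a coboundary.*

*(ii) A representation near $\rho|_\Gamma$ with real angles is conjugate to the holonomy of the model with those angles. The conjugating element can be chosen near the identity and smoothly in the representation.*

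*Proof.* The group $\Gamma$ is free of rank $1$ or $2$. The angles define a holomorphic map from a neighbourhood of $\rho|_\Gamma$ in $G$ or $G^2$ to $\mathbb C$ or $\mathbb C^3$. It is a submersion, because the real angles of the model can be varied freely. Its fibres therefore have dimension $2$ or $3$. These are also the dimensions of the conjugacy classes, since the centralizers have dimension $1$ or $0$. So the fibres are locally the conjugacy classes, and both statements follow. ∎

In particular, the Killing fields near an edge point are the complex multiples of $w\partial_w$, and there are no nonzero ones near a vertex. So parallel sections of $E$ are locally bounded on $M$. At a point of $P$ they induce multiples of $w\partial_w=\mu z\partial_z$, which are sections of $\Theta$.

### The variation of the conformal structure

Choose a thin smooth collar of $S$ whose projection $\Pi$ to $S$ is $(w,h)\mapsto w$ near $P$. Cover $\overline M$ by finitely many open sets $U_i$. Each is either a relatively compact model ball or a set $\Pi^{-1}(\Delta_i)$, where $\Delta_i\subset S$ is a coordinate disc with at most one marked point.

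Let $a\in H^1(X;E)$ satisfy $\dot\theta(a)=0$. By Lemma 4(i), $a$ vanishes on each $U_i\cap X$. It is therefore represented by a Čech cocycle $(\kappa_{ij})$ of Killing fields on the sets $U_i\cap U_j\cap X$. Their boundary values define a class
$$\dot c(a)=[\kappa_{ij}|_S]\in H^1(S,\Theta),$$
which depends only on $a$, and does so linearly.

For a family of structures tangent to $a$, such a cocycle is obtained by differentiating the transition maps. So $\dot c(a)$ is the Kodaira–Spencer class, that is, the variation of $c$. Statement (A) says that $\dot\theta(a)=0$ and $\dot c(a)=0$ imply $a=0$.

### Osculating Killing fields

In a projective chart of $S\setminus P$, Killing fields are the polynomial vector fields of degree at most $2$. For a section $v=v(w)\partial_w$ of $\Theta$ over $\Delta_i$, let
$$Jv(w)=\Big(v(w)+v'(w)(\zeta-w)+\tfrac12v''(w)(\zeta-w)^2\Big)\partial_\zeta$$
be the Killing field with the same 2-jet as $v$ at $w$. This does not depend on the chart. Extend $Jv$ to $U_i\cap X$ by $D$-parallel transport along the fibres of $\Pi$. The operator $J$ is linear, and $J\kappa=\kappa$ for every Killing field $\kappa$.

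**Lemma 5.** *Locally uniformly over $\Delta_i$, including at a marked point,*
$$|DJv|=O(h^2),\qquad |Jv|=\mathrm{const}\cdot|v\circ\Pi|/h+O(1),$$
*with a positive constant. In particular, $DJv$ is square-integrable near each point of $\Delta_i$, while $Jv$ is not square-integrable near a point where $v\neq0$.*

*Proof.* The functions $v,v',v'',v'''$ are locally bounded. At a marked point this holds because $\mu>2$ and
$$v=(a_1z+a_2z^2+\cdots)\,\partial_z=\mu^{-1}(a_1w+a_2w^{1+\mu}+\cdots)\,\partial_w .$$
Differentiating the definition of $J$ gives
$$DJv=\tfrac12\,v'''(\Pi)\,(\zeta-\Pi)^2\partial_\zeta\otimes d\Pi .$$
At the point $(w,h)$ we have $\Pi-w=O(h)$, and $d\Pi$ has hyperbolic norm $O(h)$. Apply the isometry $\zeta\mapsto(\zeta-w)/h$, which moves this point to $(0,1)$. It shows that $(\zeta-\Pi)^k\partial_\zeta$ has norm $O(h^{k-1})$ for $k=1,2$, and that $\partial_\zeta$ has norm $\mathrm{const}/h$. This proves both estimates. The last sentence follows because the volume form is $h^{-3}$ times the Euclidean one. ∎

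### Proof of Theorem 1(A)

Suppose $\dot\theta(a)=0$ and $\dot c(a)=0$. First Čech cohomology injects into sheaf cohomology for any cover, so $\kappa_{ij}|_S=v_i-v_j$ with $v_i\in\Theta(\Delta_i)$. Put $\tau_j=Jv_j$ on the boundary sets and $\tau_j=0$ on the interior balls. Using a locally Lipschitz partition of unity $(\phi_j)$ subordinate to the cover, define
$$u_i=\sum_j\phi_j\,(\tau_j+\kappa_{ij})\qquad\text{on }U_i\cap X .$$
Then $u_i-u_j=\kappa_{ij}$, so the forms $Du_i$ patch to a global form $\omega$.

Both $u_i$ and $Du_i$ are locally bounded on $U_i\cap M$. Near $S$ only boundary indices contribute, and there $\tau_j+\kappa_{ij}=Jv_i$, so $u_i=Jv_i$. By Lemma 5 and compactness of $\overline M$, the form $\omega$ is in $L^2$.

Theorem 2 gives $\omega=Ds$. The sections $u_i-s$ are parallel and their differences are the $\kappa_{ij}$. Hence $a=0$. ∎

**Corollary 6.** *If $X$ has no nonzero Killing field, then $H^0(S,\Theta)=0$.*

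*Proof.* Given a nonzero $v\in H^0(S,\Theta)$, repeat the construction with $\kappa_{ij}=0$ and $v_i=v$. It gives a global section $u\notin L^2$ with $Du\in L^2$. By Theorem 2, $Du=Ds$ with $s\in L^2$. Then $u-s$ is a nonzero parallel section. ∎

## 4. The local parametrization

A *nearby* cone structure is one obtained by small changes of the model angles and of the transition maps in a finite atlas of $\overline M$. It is convex co-compact by Proposition 8. We first recall why holonomy describes these structures.

**Lemma 7.** *Every $\rho'\in R_{\rm cone}$ near $\rho$ is the holonomy of a nearby cone structure. This structure is unique up to isotopy and can be chosen smoothly in smooth families.*

*Proof.* Cover the closure of $\Sigma$ in $\overline M$ by model charts that overlap only in pairs, around arcs of edges. By Lemma 4(ii), each chart can be replaced by the model with the new angles, developed equivariantly for $\rho'$. Two overlapping charts develop their common arc into the axis of their common meridian. They are therefore related by a screw motion of the new model, close to the old one. Regluing gives the required deformation of a neighbourhood of $\overline\Sigma$, and $\rho'$ determines the models and the gluings.

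On the compact complement of a smaller neighbourhood, apply the Ehresmann–Thurston principle. Use the Möbius action of $G$ on $S^3\supset\overline{\mathbb H}^3$, so that the new boundary is the preimage of $\widehat{\mathbb C}$ under the developing map. By the uniqueness in that principle, the two deformations agree on their overlap up to a small isotopy. So they glue, and the result is unique. ∎

Thus $c$ is defined near $\rho$ in $R_{\rm cone}$. It is smooth along smooth families and unchanged by small conjugations.

### Proof of Theorem 1(B)

Call $\rho$ *elementary* if its image preserves a point or a pair of points of $\widehat{\mathbb C}$. In that case Lemma 9 below shows that $M$ is $V_\theta$ or its quotient by a screw motion $w\mapsto e^\lambda w$. Here $\theta=2\pi$ is fixed if $\Sigma=\emptyset$.

- For $V_\theta$, the space $\mathcal T$ is a point and the conjugacy class is determined by $\theta$.
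- For the quotient, nearby conjugacy classes are parametrized by $(\lambda,\theta)$. The boundary is $S=\mathbb C/(i\theta\mathbb Z+\lambda\mathbb Z)$, with modulus $c=i\lambda/\theta$.

So (B) holds in these cases.

Now let $\rho$ be non-elementary. Then it is irreducible and has trivial centralizer. Hence $\dim B^1=3$, and $X$ has no nonzero Killing field. All dimensions below are complex. Corollary 6 and Riemann–Roch give
$$d:=\dim H^1(S,\Theta)=|P|-\tfrac32\chi(S).$$

*Upper bound.* By (A), the map $\dot c$ is injective on the kernel of $\dot\theta:H^1(X;E)\to\mathbb C^n$. Therefore
$$\dim Z^1\le3+n+d.\tag{4}$$

*Lower bound.* Let $\nu$ be the number of vertices and $n_0$ the number of closed edges. Let $X_0\simeq X$ be $\overline M$ minus an open regular neighbourhood of $\overline\Sigma$. Its boundary consists of $S$ minus $|P|$ discs, together with $\nu$ pairs of pants, some annuli, and $n_0$ tori. Computing $\chi(\partial X_0)$, and counting ends of edges, gives
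$$2\chi(X)=\chi(S)-|P|-\nu,\qquad 2(n-n_0)=3\nu+|P| .$$

Collapse a triangulation of $X_0$, starting from $S$, onto a 2-complex containing the $n_0$ tori. Up to homotopy, give each torus a single 2-cell. This presents $\pi_1X$ with some number $N$ of generators and $N-1+\chi(X)$ relations. Of these relations, $n_0$ say that a longitude commutes with a meridian.

Near $\rho$, each relation imposes three holomorphic equations on $G^N$. Each commutation relation needs only two: it says that the longitude fixes the two fixed points of the meridian. Hence
$$\dim_\rho R\ge3-3\chi(X)+n_0=3+n+d.\tag{5}$$

*Conclusion.* By the implicit function theorem, $R$ lies near $\rho$ in a complex manifold of dimension $\dim Z^1$. So (4) and (5) are equalities, and $R$ is smooth at $\rho$ with tangent space $Z^1$. Equality in (4) says that $\dot\theta$ is onto and that $\dot c:\ker\dot\theta\to T_c\mathcal T$ is an isomorphism.

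It follows that $R_{\rm cone}=\theta^{-1}(\mathbb R^n)$ is a real submanifold. The group $G$ acts freely and properly near $\rho$, so $R_{\rm cone}/G$ is a manifold near $[\rho]$, with tangent space $\dot\theta^{-1}(\mathbb R^n)\subset H^1(X;E)$. On this space the differential of $(c,\theta)$ is an isomorphism onto $T_c\mathcal T\times\mathbb R^n$. The inverse function theorem proves (B). ∎

## 5. Two geometric facts

This section does not depend on §§2–4.

**Proposition 8.** *A noncompact $M$ is convex co-compact if and only if it has a conformal compactification.*

*Proof.* Suppose $\overline M$ is given. Patch the height functions of its boundary charts to a positive function $H$ on $M$, equal to $h$ near each point of $P$. In a boundary chart, $H/h$ is positive and smooth up to $S$. Since $\operatorname{Hess}(1/h)=g/h$, we get $\operatorname{Hess}(1/H)=(g+O(h))/H$. So $1/H$ is strictly convex along geodesics near $S$, and the compact set $\{H\ge\epsilon\}$ is convex for small $\epsilon$.

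Conversely, let $C\subset M$ be nonempty, compact and convex.

**Step 1: geodesic loops.** Let $\theta<\pi$ and let $p\in V_\theta$ lie off the axis. In the plane through $p$ orthogonal to the axis there is a geodesic loop based at $p$. Its other points are closer than $p$ to every point of the axis. So if $K\subset V_\theta$ is compact and convex, a point of $K$ nearest to a point of the axis lies on the axis.

The same loops exist near a vertex $x$. Fold its neighbourhood onto the trihedral cone $\Lambda$. Let $e$ be an edge of $\Lambda$ and $p\in\Lambda\setminus e$. The loop about $e$ folds to a billiard path in the dihedral wedge at $e$. This path meets each wall between the orthogonal projections of $p$ to that wall and to $e$. These projections lie in $\Lambda\setminus\{x\}$, because the dihedral angles, and hence the face angles, are acute. So the loop exists in $M$, and it meets $\Sigma$ at most at $p$.

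Suppose $x\in C$ and $C\ne\{x\}$. For $y\in e\setminus\{x\}$ close to $x$, a nearest point of $C$ therefore lies on $e$. It is not $x$, because $C$ contains a segment from $x$, and this segment makes an acute angle with $e$. Thus $C$ meets all three open edges near $x$. It then contains the two tetrahedra spanned by these points and $x$, so $x$ is interior to $C$.

**Step 2: the model ends.** Let $K\subset V_\theta$ be nonempty, compact and convex, with $\theta<\pi$ or $\theta=2\pi$. Put $f=d(\cdot,K)$. On the regular part, $f$ is convex along geodesics, and it is $C^1$ outside $K$. For $\theta=2\pi$ this is classical. For $\theta<\pi$, wrap a closed wedge of $\mathbb H^3$ with angle in $(\theta,\pi)$ around the axis. Segments in the wedge map to geodesics, so the preimage of $K$ is convex. Near the bisecting half-plane, $f$ is the distance to this preimage, and the classical case applies.

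The gradient lines of $f$ are shortest paths to $K$, so by Step 1 they never reach the singular axis. Together with the two half-axes, they fill $V_\theta\setminus K$ with disjoint geodesic rays. Since $f$ is convex, these rays move apart, so their ideal endpoints are distinct. The rays thus identify $\{f=\epsilon\}\times[\epsilon,\infty]$ with $\{f\ge\epsilon\}$ together with the sphere at infinity.

**Step 3: continuation.** Now put $f=d(\cdot,C)$ on $M$, and let $F=\{f=\epsilon\}$ for small $\epsilon$. By Step 1, either $C$ is a single vertex or its frontier contains no vertex. So near each point of $F$ the function $f$ is as in Step 2. In the first case take $K$ to be a point. In the second take the intersection of $C$ with a small closed model ball centred on its frontier.

Hence $F$ is a closed surface. The local models give $F\times[\epsilon,\infty)$ a cone metric, conformally compactified by $F\times\{\infty\}$. For $b$ slightly larger than $\epsilon$, the normal geodesics define an isometry
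$$j:F\times[\epsilon,b)\to\{\epsilon\le f<b\}.$$
It remains to show that the largest such $b$ is infinite.

Suppose it is finite, and extend $j$ continuously to $F\times\{b\}$. At $p\in F\times\{b\}$, the region below level $b$ occupies half of the link of $p$. This half has area $2\pi$ if $p$ is regular, and area $\theta$ if $p$ is on an edge of angle $\theta$. The open halves coming from the points of $j^{-1}(y)$ embed disjointly in the link of $y$.

The link of an edge point has area $2\theta<2\pi$. The link of a vertex has area
$$\theta_1+\theta_2+\theta_3-2\pi<\min_i\theta_i .$$
So $j$ sends regular points to regular points and edge points to edge points.

If some $y$ had two preimages, the two halves would be opposite. The two normal segments would then form a geodesic from $C$ to $C$ through $y\notin C$, contradicting convexity.

Thus $j$ is injective on $F\times[\epsilon,b]$ and continues past level $b$ as a local isometry. By compactness it stays injective a little further. It still matches the level sets of $f$, because every shortest path to $C$ from $\{f>\epsilon\}$ is a normal geodesic through $F$. This contradicts the maximality of $b$. ∎

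**Lemma 9.** *If $M$ is convex co-compact and $\rho$ is elementary, then $M$ is $V_\theta$ or its quotient by one screw motion, where $\theta=2\pi$ is allowed.*

*Proof.* If $\Sigma=\emptyset$, then $M$ is the quotient of $\mathbb H^3$ by a torsion-free elementary Kleinian group without parabolics. Such a group is trivial or generated by one screw motion.

Suppose $\Sigma\neq\emptyset$. A meridian rotates by an angle in $(0,\pi)$, so it cannot exchange two points of $\widehat{\mathbb C}$. Its axis therefore ends at each of the invariant points. In particular there are no vertices. By compactness of $\overline M$, the points of $\Sigma$ have model balls of a common radius.

We claim that no geodesic segment in $X$ has both ends on $\Sigma$. If there is an invariant pair, such a segment would develop into the axis of the edge that it leaves, which is impossible.

If there is an invariant point, place it at $\infty$. The ends of such a segment would develop to distinct vertical lines. The upward unit vector field is well defined on $M$, tangent to $\Sigma$, and complete. Use it to flow the points of the segment to a large common developed height. This gives an arbitrarily short path between points of $\Sigma$ whose ends develop to distinct axes. That cannot happen inside a model ball, which proves the claim.

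The normal exponential map of an edge is therefore a local isometry $V_\theta\to M$, hence a covering. Its deck group acts freely and properly on the axis, so it is trivial or generated by one screw motion. ∎
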